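\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calX}{\mathcal{X}}

\title{On hypergraphs without Tur\'an exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $r$-graph $F$ has an exponent if $\ex(n,F)=\Theta(n^{\alpha})$ for some real $\alpha$. Erd\H{o}s and Simonovits conjectured that every graph has one. Frankl and F\"uredi found a $5$-graph without an exponent in 1987. F\"uredi and Gerbner extended this to all $r\geq 5$ and conjectured that examples also exist for $r=3$ and $r=4$.

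We prove this conjecture by constructing a $3$-graph $J$ with $15$ vertices and $13$ edges such that
\[
n^{5/2-o(1)}\leq \ex(n,J)=o(n^{5/2}).
\]
We also disprove, for every $r\geq 4$, Lee's conjecture that Sidorenko exponents determine the order of the extremal numbers of apex $r$-graphs. For $r\geq 5$ it fails by a power of $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}

The \emph{extremal number} $\ex(n,F)$ of an $r$-graph $F$ is the largest number of edges in an $n$-vertex $r$-graph with no copy of $F$. We say that $F$ \emph{has an exponent} if $\ex(n,F)=\Theta(n^{\alpha})$ for some real number $\alpha$. A basic conjecture of Erd\H{o}s and Simonovits implies that every graph with at least two edges has an exponent; see the survey~\cite{FS}.

The $(6,3)$-theorem of Ruzsa and Szemer\'edi~\cite{RS} shows that the analogous statement fails for finite \emph{families} of $3$-graphs. It is harder to find a single hypergraph for which it fails. Frankl and F\"uredi~\cite{FF} gave an example of uniformity five. F\"uredi and Gerbner~\cite{FG} simplified their proof, found examples for all $r\geq 5$, and made the following conjecture.

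\begin{conjecture}[F\"uredi--Gerbner~\cite{FG}]\label{conj:FG}
For each $r\in\{3,4\}$, there is an $r$-graph without an exponent.
\end{conjecture}

To our knowledge, both cases have remained open. The examples in~\cite{FF,FG} have extremal number $n^{r-1-o(1)}$ and $o(n^{r-1})$, and no $3$-graph can behave in this way. Indeed, a $3$-graph with extremal number $o(n^2)$ lies both in a star and in a Steiner triple system. It is then a sunflower with a one-vertex kernel, whose extremal number is $O(n)$. An example for $r=3$ must therefore come from a different range.

Lee~\cite{Lee} recently proposed that a large class of hypergraphs have exponents, and that these are determined by homomorphism inequalities. Write $t_F(H)$ for the homomorphism density of $F$ in $H$. The \emph{Sidorenko exponent} $s(F)$ of an $m$-partite $m$-graph $F$ is the least $s$ such that $t_F(H)\geq t_{K_m^{(m)}}(H)^s$ for every $m$-graph $H$. We always have $s(F)\geq e(F)$, and $F$ is \emph{Sidorenko} if equality holds. For an $(r-1)$-graph $F$, the \emph{apex} $r$-graph $F(t)$ has $t$ new vertices, and its edges are the sets $e\cup\{v\}$ with $e\in E(F)$ and $v$ new. Lee proved that $\ex(n,F(t))=O(n^{r-1/s(F)})$, which extends the theorems of K\H{o}v\'ari, S\'os and Tur\'an and of Erd\H{o}s. He conjectured that this bound is tight.

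\begin{conjecture}[Lee~\cite{Lee}]\label{conj:Lee}
For every $(r-1)$-partite $(r-1)$-graph $F$ and every sufficiently large $t$, we have $\ex(n,F(t))=\Omega(n^{r-1/s(F)})$.
\end{conjecture}

Chen, Liu, Yang and Ye~\cite{CLYY} proved that
\begin{equation}\label{eq:CLYY}
\ex(n,F(t))=\Omega\big(n^{r-1/e(F)}\big)\qquad\text{for all sufficiently large } t.
\end{equation}
This settles Conjecture~\ref{conj:Lee} when $F$ is Sidorenko. In this paper, we prove Conjecture~\ref{conj:FG} and show that Conjecture~\ref{conj:Lee} is false in general.

\subsection{Main theorems}

Our example is a chain of four pairs whose two ends are joined by one more edge.

\begin{definition}\label{def:J}
Take seven pairwise disjoint $2$-sets $e_0,e_1,e_2,e_3,P_1,P_2,P_3$ and one further vertex $w$. Fix $u\in e_0$ and $v\in e_3$. Let $J$ be the $3$-graph whose edges are $\{u,v,w\}$ and the twelve triples
\[
e_{i-1}\cup\{x\},\quad e_i\cup\{x\}\qquad (i\in\{1,2,3\},\ x\in P_i).
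\]
\end{definition}

Our first main theorem says that $J$ has no exponent.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for large $n$,
\[
n^{5/2}e^{-C\sqrt{\log n}}\leq \ex(n,J)=o(n^{5/2}).
\]
\end{theorem}

For the lower bound, we take triples whose sum lies in a Sidon set. Two pairs with two common neighbours then have the same sum, so the last edge of $J$ creates a three-term progression among differences. A Behrend set excludes such progressions. The idea of combining Sidon sets with Behrend's construction goes back to Ruzsa~\cite{Ruzsa}.

Most of the work lies in the upper bound. We show that any $J$-free $3$-graph with $\Omega(n^{5/2})$ edges must resemble this construction: its pairs fall into classes of linear size with common neighbours, and each class is an induced star forest. If the stars were bounded, the Ruzsa--Szemer\'edi theorem would give a contradiction. They need not be bounded, but by comparing the three vertex classes we find a direction in which they essentially are. Sudakov and Tomon~\cite{ST} earlier used a removal lemma to gain a factor $o(1)$ in a degenerate Tur\'an problem, after treating large common neighbourhoods separately.

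Our second main theorem concerns the $m$-uniform \emph{loose triangle} $C_3^{(m)}$. It is obtained from a graph triangle by adding $m-2$ private vertices to each edge.

\begin{theorem}\label{thm:apex}
Let $r\geq 4$ and $t\geq 1$ be fixed, and let $F=C_3^{(r-1)}$.
\begin{enumerate}
\item If $r\geq 5$, then $\ex(n,F(t))=O(n^{r-1/3})$.
\item If $r=4$, then $\ex(n,F(t))=o(n^{15/4})$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Organization.}
Section~\ref{sec:applications} derives the answers to the two conjectures, with one proof postponed to Section~\ref{sec:applying}. Section~\ref{sec:prelim} fixes notation and states the results we quote. The main theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:concluding} lists what remains open.

\section{Applications}\label{sec:applications}

For $r\geq 3$, let $J^{(r)}$ be the $r$-graph obtained by adding the same $r-3$ new vertices to every edge of $J$. The following theorem proves both cases of Conjecture~\ref{conj:FG}.

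\begin{theorem}\label{thm:all-r}
For every $r\geq 3$, there is a constant $C_r$ such that, for large $n$,
\[
n^{r-1/2}e^{-C_r\sqrt{\log n}}\leq \ex(n,J^{(r)})=o(n^{r-1/2}).
\]
In particular, $J^{(r)}$ has no exponent.
\end{theorem}

Next we turn to Lee's conjecture.

\begin{theorem}\label{thm:Lee-false}
Conjecture~\ref{conj:Lee} fails for $F=C_3^{(r-1)}$ for every $r\geq 4$. Moreover, if $r\geq 5$ and $t$ is sufficiently large, then $\ex(n,F(t))=\Theta(n^{r-1/3})$, which is smaller than $n^{r-1/s(F)}$ by a power of $n$.
\end{theorem}

\begin{proof}
Conlon, Lee and Sidorenko~\cite{CLS} proved that no loose triangle of uniformity at least three is Sidorenko, so $s(F)>3$. For $r\geq 5$, the statement now follows from Theorem~\ref{thm:apex}(1) and \eqref{eq:CLYY}. For $r=4$, we have $s(F)=4$ by Theorem~\ref{thm:triforce} below, and Theorem~\ref{thm:apex}(2) applies.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

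\subsection{Notation}

An \emph{$n$-system} is a $3$-partite $3$-graph $H$ whose three parts have at most $n$ vertices each. It is \emph{$K$-bounded} if every pair of vertices lies in at most $K$ edges. We distinguish one part, call it $X$, and call the other two $Y$ and $Z$. All our lemmas hold for each choice of the distinguished part.

A \emph{base pair} is a set $e=\{y,z\}$ with $y\in Y$ and $z\in Z$. Its \emph{block} is
\[
B(e)=\{x\in X: e\cup\{x\}\in E(H)\},
\]
and we say that $e$ \emph{carries} the $|B(e)|$ edges containing it. A base pair is \emph{thick} if $|B(e)|\geq 7$. By convexity, if $N$ thick pairs carry $m$ edges in total, then the sum over these pairs satisfies
\begin{equation}\label{eq:convex}
\sum_e\binom{|B(e)|}{2}\geq \frac{m^2}{3N}.
\end{equation}

For a nonempty set $S\subseteq X$, let $M(S)$ be the set of base pairs $e$ with $S\subseteq B(e)$. We view sets of base pairs as bipartite graphs on $Y\cup Z$. If $H$ is $K$-bounded, then $M(S)$ has maximum degree at most $K$.

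For a part $U$, let $Q_U(H)$ be the total number of $4$-cycles in the link graphs of the vertices of $U$. This number does not depend on which part is distinguished, and it cannot increase when edges are deleted. For $U\in\{Y,Z\}$, we have
\begin{equation}\label{eq:Q}
Q_U(H)=\sum_{P\in\binom{X}{2}}\ \sum_{u\in U}\binom{d_{M(P)}(u)}{2}.
\end{equation}

We will always find $J$ in the following way.

\begin{observation}\label{obs:chain}
Let $e_0,\dots,e_3$ be pairwise disjoint base pairs, and let $P_1,P_2,P_3$ be pairwise disjoint $2$-sets with $P_i\subseteq B(e_{i-1})\cap B(e_i)$. If some thick pair has one end in $e_0$ and the other in $e_3$, then $H$ contains $J$.
\end{observation}

Indeed, the block of the thick pair has a vertex outside $P_1\cup P_2\cup P_3$, which can serve as $w$.

\subsection{Sidon sets, progressions and removal}

A set $D\subseteq\Z_N$ is \emph{Sidon} if $d_1-d_2=d_3-d_4\neq 0$ with all $d_i\in D$ implies $d_1=d_3$. A set $A\subseteq\Z_N$ is \emph{progression-free} if $a_1+a_3=2a_2$ with all $a_i\in A$ implies $a_1=a_2=a_3$. Both properties are preserved by translation and negation. Applying the classical constructions to the integers in $[1,N/2)$ gives the following.

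\begin{theorem}[Erd\H{o}s--Tur\'an~\cite{ET}, Behrend~\cite{Behrend}]\label{thm:sets}
The group $\Z_N$ contains a Sidon set of size $\Omega(\sqrt N)$ and a progression-free set of size $Ne^{-O(\sqrt{\log N})}$.
\end{theorem}

We use the $(6,3)$-theorem in its induced matching form.

\begin{theorem}[Ruzsa--Szemer\'edi~\cite{RS}]\label{thm:RS}
An $N$-vertex graph whose edge set is a union of at most $N$ induced matchings has $o(N^2)$ edges.
\end{theorem}

The next result is needed only for the case $r=4$ of Conjecture~\ref{conj:Lee}.

\begin{theorem}[Fox--Sah--Sawhney--Stoner--Zhao~\cite{FSSSZ}]\label{thm:triforce}
Let $F=C_3^{(3)}$. Then $s(F)=4$. Moreover, for every $L>0$ there is $\eta>0$ such that every $3$-graph $H$ with $p=t_{K_3^{(3)}}(H)\leq\eta$ satisfies $t_F(H)\geq Lp^4$.
\end{theorem}

\section{Proof of main theorems}\label{sec:proof}

\subsection{The lower bound in Theorem~\ref{thm:main}}

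\begin{lemma}\label{lem:construction}
Let $D\subseteq\Z_N$ be Sidon and let $A_1,A_2,A_3\subseteq\Z_N$ be progression-free. Let $H$ be the $3$-partite $3$-graph on three copies of $\Z_N$ whose edges are the triples $(x,y,z)$ with
\[
x+y+z\in D,\qquad x-y\in A_1,\qquad y-z\in A_2,\qquad z-x\in A_3.
\]
Then $H$ is $J$-free.
\end{lemma}

\begin{proof}
Suppose that $H$ contains a copy of $J$, labelled as in Definition~\ref{def:J}. The pair $e_0$ meets two parts, and $P_1$ lies in the third. Moving along the chain, we see that every $e_i$ meets the same two parts and every $P_i$ lies in the third. By symmetry, we may assume that the $P_i$ lie in the first part.

Let $\sigma_i$ be the sum of the two elements of $e_i$. If $P_i=\{x,x'\}$, then $x+\sigma_{i-1}$, $x'+\sigma_{i-1}$, $x+\sigma_i$ and $x'+\sigma_i$ all lie in $D$. Since $x\neq x'$ and $D$ is Sidon, we get $\sigma_{i-1}=\sigma_i$. Hence $\sigma_0=\sigma_3$.

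The vertices $u$ and $v$ lie in different parts. After interchanging $e_0$ and $e_3$ if necessary, we can therefore write $e_0=\{y,z'\}$, $e_3=\{y',z\}$ and $\{u,v\}=\{y,z\}$, with $y,y'$ in the second part and $z,z'$ in the third. From $y+z'=y'+z$ we obtain
\[
(y-z')+(y'-z)=2(y-z).
\]
All three differences lie in $A_2$, so $z=z'$. This contradicts the disjointness of $e_0$ and $e_3$.
\end{proof}

Let $N=\lfloor n/3\rfloor$, and let $D$ and $A$ be the Sidon set and the progression-free set from Theorem~\ref{thm:sets}. Take $A_1,A_2,A_3$ to be independent uniformly random translates of $A$. The expected number of edges in Lemma~\ref{lem:construction} is
\[
N^2|D|\,(|A|/N)^3\geq n^{5/2}e^{-O(\sqrt{\log n})}.
\]
This proves the lower bound.

\subsection{The upper bound in Theorem~\ref{thm:main}}

In a random system, two blocks of size about $\sqrt n$ typically have a bounded intersection. Our first lemma shows that in a $J$-free system the intersections of a suitable block are instead concentrated on few other blocks.

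\begin{lemma}\label{lem:concentration}
Let $H$ be a $J$-free $K$-bounded $n$-system with $N\geq 1$ thick pairs, and let $W=\sum_{e\text{ thick}}\binom{|B(e)|}{2}$. Then there are a base pair $e$ and a set $\calX$ of base pairs such that
\[
|\calX|\leq\Big(\frac{8Kn^3}{W}\Big)^2+22n
\qquad\text{and}\qquad
\sum_{e'\in\calX}\binom{|B(e)\cap B(e')|}{2}\geq\frac{W^2}{2Nn^2}-1100Kn.
\]
\end{lemma}

\begin{proof}
Say that a vertex $v\in Y\cup Z$ is \emph{near} a base pair $e$ if the following holds. For every set $T$ of at most $10$ vertices with $v\notin T$, there are a base pair $e'\ni v$ and a $2$-set $P\subseteq B(e)\cap B(e')$ such that $e'\cup P$ is disjoint from $T$. Let $\calA(e)$ be the set of thick pairs that are disjoint from $e$ and have both ends near $e$.

\begin{claim}\label{clm:two}
Let $P\in\binom X2$, and let $f_1,f_2,f_3\in M(P)$ be pairwise disjoint. Then no vertex is covered by all three of $\calA(f_1)$, $\calA(f_2)$ and $\calA(f_3)$.
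\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:two}]
Suppose that $v$ is such a vertex, and take $\{v,v'\}\in\calA(f_3)$. Then $v$ lies in no $f_i$. The vertex $v'$ is not in $f_3$ and lies in at most one of $f_1,f_2$, so we may assume that $v'\notin f_1$.

Since $v$ is near $f_1$, there are $e_0\ni v$ and $P_1\subseteq B(e_0)\cap B(f_1)$ that avoid the seven vertices of $f_1\cup f_3\cup P\cup\{v'\}$. Since $v'$ is near $f_3$, there are $e_3\ni v'$ and $P_3\subseteq B(f_3)\cap B(e_3)$ that avoid the ten vertices of $e_0\cup f_1\cup f_3\cup P\cup P_1$. Observation~\ref{obs:chain}, applied to $e_0,f_1,f_3,e_3$ and $P_1,P,P_3$ with the thick pair $\{v,v'\}$, gives a copy of $J$.
\end{proof}

Put $a=8Kn^3/W$, and call a base pair $e$ \emph{wide} if $\calA(e)$ covers more than $a$ vertices. Since $|Y\cup Z|\leq 2n$, Claim~\ref{clm:two} shows that a matching of wide pairs in $M(P)$ has at most $4n/a$ members. The ends of a maximal such matching meet every wide pair in $M(P)$. Thus $M(P)$ contains at most $8Kn/a$ wide pairs, and summing over $P$ gives
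\[
\sum_{e\text{ wide}}\binom{|B(e)|}{2}\leq\frac{n^2}{2}\cdot\frac{8Kn}{a}=\frac W2.
\]
Let $\calE$ be the set of thick pairs that are not wide. Then $\sum_P|M(P)\cap\calE|\geq W/2$, so the Cauchy--Schwarz inequality gives
\[
\sum_{e,e'\in\calE}\binom{|B(e)\cap B(e')|}{2}=\sum_{P\in\binom X2}|M(P)\cap\calE|^2\geq\frac{W^2}{2n^2}.
\]
Hence we can fix $e\in\calE$ with
\begin{equation}\label{eq:good-e}
\sum_{e'\in\calE}\binom{|B(e)\cap B(e')|}{2}\geq\frac{W^2}{2Nn^2}.
\end{equation}

For each $v\in Y\cup Z$ that is not near $e$, fix a set $T_v$ witnessing this. Let $\calX$ consist of the members of $\calA(e)$, the base pairs that meet $e$, and the base pairs $\{v,v'\}$ for which $v$ is not near $e$ and $v'\in T_v$. Since $e$ is not wide, $|\calX|\leq a^2+2n+20n$.

It remains to bound the contribution to \eqref{eq:good-e} of the pairs $e'\in\calE\setminus\calX$ with $|B(e)\cap B(e')|\geq 2$. Such a pair has an end $v$ that is not near $e$, and it is disjoint from $T_v$. Therefore every $2$-subset of $B(e)\cap B(e')$ meets $T_v$. It follows that $|B(e)\cap B(e')|\leq 11$ and that $B(e')$ meets $T_v$. As $H$ is $K$-bounded, there are at most $10K$ such pairs $e'$ for each $v$. Their total contribution is at most $2n\cdot 10K\cdot\binom{11}{2}=1100Kn$, which proves the lemma.
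\end{proof}

We first use this lemma to remove pairs of large codegree.

\begin{lemma}\label{lem:bounded}
For every $0<\varepsilon\leq 1$, there is $\kappa\geq 1$ such that every $J$-free $n$-system $H$ with at least $\varepsilon n^{5/2}$ edges has a $\kappa\sqrt n$-bounded subgraph with at least $e(H)/2$ edges.
\end{lemma}

\begin{proof}
Write $m=e(H)$. Let $\lambda$ be a power of two and put $K=\lambda\sqrt n$. Let $H_\lambda$ consist of the edges whose base pair lies in more than $K/2$ edges of $H$ and whose three pairs each lie in at most $K$ edges of $H$. We show that $e(H_\lambda)<\lambda^{-1/10}m$ once $\lambda$ is large in terms of $\varepsilon$.

Suppose instead that $e(H_\lambda)=\theta m$ with $\theta\geq\lambda^{-1/10}$. The system $H_\lambda$ is $K$-bounded, and at most $2m/K$ base pairs carry one of its edges. The pairs that are not thick in $H_\lambda$ thus carry at most $12m/K\leq\theta m/2$ of its edges. Define $N$ and $W$ for $H_\lambda$ as in Lemma~\ref{lem:concentration}. Then $N\leq 2m/K$, and \eqref{eq:convex} gives $W\geq\theta^2mK/24$. Consequently, with absolute implied constants,
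\[
|\calX|=O\Big(\frac{n}{\theta^4\varepsilon^2}\Big)
\qquad\text{and}\qquad
\frac{W^2}{2Nn^2}=\Omega\Big(\frac{\theta^4mK^3}{n^2}\Big)=\Omega(\theta^4\varepsilon\lambda^3n^2).
\]
Each term of the sum in Lemma~\ref{lem:concentration} is at most $K^2$. Hence
\[
\theta^4\varepsilon\lambda^3n^2=O(|\calX|K^2+Kn)=O\Big(\frac{\lambda^2n^2}{\theta^4\varepsilon^2}\Big).
\]
This gives $\lambda^{1/5}\leq\theta^8\lambda=O(\varepsilon^{-3})$, which is false for large $\lambda$.

Now let $\kappa$ be a large power of two. An edge containing a pair of codegree greater than $\kappa\sqrt n$ belongs to $H_\lambda$ for some $\lambda>\kappa$ and some choice of the distinguished part. The number of such edges is at most $3m\sum_{\lambda>\kappa}\lambda^{-1/10}\leq m/2$, where the sum is over powers of two. Deleting them gives the required subgraph.
\end{proof}

For the rest of this subsection, $\kappa\geq 1$ is fixed and $K=\kappa\sqrt n$. We assume that $n$ is sufficiently large in terms of all the constants that appear.

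\begin{definition}
A \emph{$c$-bundle} is a set of at least $cn$ base pairs that is contained in $M(S)$ for some $7$-set $S\subseteq X$.
\end{definition}

Every member of a bundle is thick, and a bundle has maximum degree at most $K$. A bundle of a subgraph of $H$ is also a bundle of $H$.

\begin{lemma}\label{lem:bundles}
For every $\delta>0$, there is $c=c(\delta,\kappa)>0$ with the following property. Every $J$-free $K$-bounded $n$-system with at least $\delta n^{5/2}$ edges has pairwise disjoint $c$-bundles whose members carry at least half of its edges.
\end{lemma}

\begin{proof}
It suffices to find one $c$-bundle in every such system with at least $\delta n^{5/2}/2$ edges. We can then delete the edges carried by this bundle and repeat, until fewer than half of the original edges remain. Implied constants below depend only on $\delta$ and $\kappa$.

The pairs that are not thick carry at most $6n^2$ edges. Since $N\leq n^2$, inequality \eqref{eq:convex} gives $W=\Omega(n^3)$. Lemma~\ref{lem:concentration} now provides $e$ and $\calX$ with
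\[
|\calX|=O(n)\qquad\text{and}\qquad\sum_{e'\in\calX}|B(e)\cap B(e')|^2=\Omega(n^2).
\]
Each term is at most $\kappa^2n$. Hence, for some constant $c_1>0$, at least $c_1n$ pairs $e'$ satisfy $|B(e)\cap B(e')|\geq c_1\sqrt n$. Let $S$ be a uniformly random $7$-subset of $B(e)$. As $|B(e)|\leq\kappa\sqrt n$, each of these pairs lies in $M(S)$ with probability at least $(c_1/2\kappa)^7$. Thus some choice of $S$ has $|M(S)|\geq c_1(c_1/2\kappa)^7n$.
\end{proof}

The next lemma describes bundles and the way they overlap.

\begin{lemma}\label{lem:structure}
Let $c>0$, let $k=\lceil 3/c\rceil$, and let $H$ be a $J$-free $K$-bounded $n$-system.
\begin{enumerate}
\item If $e_0$ and $e_3$ are disjoint members of one $c$-bundle, then no thick pair has one end in $e_0$ and the other in $e_3$. In particular, every $c$-bundle is a star forest.
\item Let $\calC_1,\dots,\calC_L$ be pairwise disjoint $c$-bundles, and let $P\in\binom X2$. Then we can choose at most $k$ of these bundles and at most $2k$ vertices so that every pair in $M(P)\cap\bigcup_i\calC_i$ lies in a chosen bundle or contains a chosen vertex.
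\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bundle has at least $cn$ members and maximum degree $o(n)$. So it has members $e_1,e_2$ such that $e_0,\dots,e_3$ are pairwise disjoint. Choose disjoint $2$-sets $P_1,P_2,P_3$ inside the $7$-set of the bundle and apply Observation~\ref{obs:chain}. Since all members of the bundle are thick, it follows that the bundle contains no path with three edges. As it is bipartite, it is a star forest.

(2) Take a maximal family of pairwise disjoint members of $M(P)\cap\bigcup_i\calC_i$ that lie in distinct bundles. If it has at most $k$ members, then their bundles and their ends are as required.

Otherwise, after relabelling, there are pairwise disjoint pairs $f_i\in M(P)\cap\calC_i$ for $1\leq i\leq k$. Delete from $\calC_1\cup\dots\cup\calC_k$ all pairs that meet $f_1\cup\dots\cup f_k$. At least $k(cn-2kK)>2n$ pairs remain, on at most $2n$ vertices. They therefore do not form a star forest, and so they contain a path with three edges. Its middle edge is thick. Its end edges $e_0\in\calC_i$ and $e_3\in\calC_j$ satisfy $i\neq j$ by (1).

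Let $S_i$ and $S_j$ be the $7$-sets of these two bundles. Choose $2$-sets $P_1\subseteq S_i\setminus P$ and $P_3\subseteq S_j\setminus(P\cup P_1)$. Observation~\ref{obs:chain}, applied to $e_0,f_i,f_j,e_3$ and $P_1,P,P_3$, gives a copy of $J$, a contradiction.
\end{proof}

We now turn the star forests into a bound on $4$-cycles. The point is that this bound no longer refers to the distinguished part.

\begin{lemma}\label{lem:cycles}
For every $\delta>0$, there is $C=C(\delta,\kappa)$ with the following property. Every $J$-free $K$-bounded $n$-system $H$ with at least $\delta n^{5/2}$ edges has a subgraph $H'$ with $e(H')\geq e(H)/4$ and $Q_U(H')\leq Cn^3$ for some $U\in\{Y,Z\}$.
\end{lemma}

\begin{proof}
Take the bundles given by Lemma~\ref{lem:bundles}. By Lemma~\ref{lem:structure}(1), every member of a bundle has an end of degree one in that bundle. Hence, for some $U\in\{Y,Z\}$, the members whose end in $U$ has degree one in their bundle carry at least $e(H)/4$ edges. Let $H'$ consist of these edges.

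Fix $P\in\binom X2$, and choose bundles and vertices as in Lemma~\ref{lem:structure}(2). Consider the graph $M(P)$ of the system $H'$. A vertex of $U$ that was not chosen has degree at most $3k$ in this graph: it lies in at most one pair from each chosen bundle, and in at most $2k$ pairs containing a chosen vertex. Each chosen vertex has degree at most $K$. By \eqref{eq:Q},
\[
Q_U(H')\leq n^2\big(9k^2n+2kK^2\big)=(9k^2+2k\kappa^2)n^3. \qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Suppose that, for some $\varepsilon>0$ and arbitrarily large $n$, there is a $J$-free $3$-graph with $n$ vertices and at least $\varepsilon n^{5/2}$ edges. All constants below depend only on $\varepsilon$. A random partition of the vertices gives a $J$-free $n$-system with at least $\frac29\varepsilon n^{5/2}$ edges. By Lemma~\ref{lem:bounded}, we may pass to a $K$-bounded subgraph, where $K=\kappa\sqrt n$.

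Apply Lemma~\ref{lem:cycles} to obtain a subgraph and a part $U_1$. Apply it again to this subgraph, now with $U_1$ as the distinguished part, to obtain a smaller subgraph and a part $U_2\neq U_1$. Rename the parts so that $U_1=Y$ and $U_2=Z$, and distinguish the remaining part $X$. We now have a $J$-free $K$-bounded $n$-system $H$ and constants $\delta,C>0$ with
\begin{equation}\label{eq:two-parts}
e(H)\geq\delta n^{5/2},\qquad Q_Y(H)\leq Cn^3,\qquad Q_Z(H)\leq Cn^3.
\end{equation}

\begin{claim}\label{clm:matching}
There is a constant $0<c'\leq 1$ such that every subgraph $H^*\subseteq H$ with at least $\delta n^{5/2}/2$ edges has a $c'$-bundle that is a matching.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:matching}]
Apply Lemma~\ref{lem:bundles} to $H^*$, and let $H'$ consist of the edges of $H^*$ carried by the resulting $c$-bundles. Let $M'(P)$ denote the graph $M(P)$ of $H'$, and let $\pi(P)$ be the number of paths with two edges in $M'(P)$. Put $\beta=\delta^2/48$. By \eqref{eq:convex}, \eqref{eq:Q} and \eqref{eq:two-parts},
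\[
\sum_{P\in\binom X2}|M'(P)|\geq\beta n^3
\qquad\text{and}\qquad
\sum_{P\in\binom X2}\pi(P)\leq 2Cn^3.
\]
Let $\rho=\min\{1,\beta/4C\}$. Keep each member of $M'(P)$ independently with probability $\rho$, and then delete one edge from each surviving path with two edges. This shows that $M'(P)$ contains a matching of size at least $\rho|M'(P)|-\rho^2\pi(P)$. These quantities sum to at least $\rho\beta n^3/2$, so some $M'(P)$ contains a matching of size at least $\rho\beta n$.

By Lemma~\ref{lem:structure}(2), all but at most $2k$ members of this matching lie in a set of at most $k$ bundles, where $k=\lceil 3/c\rceil$. One of those bundles therefore contains a matching of size at least $\rho\beta n/2k$.
\end{proof}

Apply Claim~\ref{clm:matching} repeatedly, each time deleting the edges carried by the matching just found. Stop when fewer than $\delta n^{5/2}/2$ edges remain. We obtain pairwise disjoint matchings, each of which is a $c'$-bundle of $H$. Let $G$ be their union.

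Every base pair carries at most $\kappa\sqrt n$ edges, so $G$ has at least $\delta n^2/2\kappa$ edges. There are at most $n/c'$ matchings. All edges of $G$ are thick in $H$, so each matching is induced in $G$ by Lemma~\ref{lem:structure}(1). After adding isolated vertices to $G$, this contradicts Theorem~\ref{thm:RS} with $N=\lceil 2n/c'\rceil$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:apex}}

For the first part, we use conditionally independent extensions of a random edge, as in the entropy approach to Sidorenko's conjecture~\cite{Szegedy}. We compare the entropy of the resulting copy of $F(1)$ with that of the copy of $F$ inside it. We write $\Ent$ for Shannon entropy.

\begin{proof}[Proof of Theorem~\ref{thm:apex}(1)]
Start with an $F(t)$-free $r$-graph on $n$ vertices. As long as some $(r-1)$-set lies in at least one but fewer than $n^{2/3}$ edges, delete these edges. This removes at most $n^{r-1/3}$ edges in total. We may assume that the remaining $r$-graph $H$ is nonempty. Write $r!\,e(H)=pn^r$. It suffices to show that $np^3\leq 2t$ for large $n$.

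Let $(\xi_1,\dots,\xi_r)$ be a uniformly random ordered edge of $H$. Its law is invariant under permutations of the coordinates. For $0\leq j\leq r-1$, put
\[
h_j=\Ent(\xi_{j+1}\mid\xi_1,\dots,\xi_j)\qquad\text{and}\qquad \ell_j=\log n-h_j.
\]
Then $\ell_j\geq 0$, and the chain rule gives $\sum_j\ell_j=\log(1/p)$.

Let $(a,b,c,v)$ have the law of $(\xi_1,\dots,\xi_4)$. Given these vertices, choose three independent $(r-3)$-tuples $L_{ab},L_{bc},L_{ca}$. Here $L_{ab}$ has the law of $(\xi_4,\dots,\xi_r)$ conditioned on $(\xi_1,\xi_2,\xi_3)=(a,b,v)$, and the other two are defined in the same way. Put $R=(a,b,c,L_{ab},L_{bc},L_{ca})$. Since $(a,b,v,L_{ab})$ is a uniformly random ordered edge, as are its two analogues, we have
\[
\Ent(R,v)=\sum_{j=0}^{3}h_j+3\sum_{j=3}^{r-1}h_j
\qquad\text{and}\qquad
\Ent(R)\leq\sum_{j=0}^{2}h_j+3\sum_{j=2}^{r-2}h_j.
\]
As $r\geq 5$, the indices $3$ and $r-1$ are distinct. Subtracting, we obtain
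\begin{equation}\label{eq:entropy}
\Ent(v\mid R)\geq h_3+3h_{r-1}-3h_2\geq\log n-3(\ell_3+\ell_{r-1})\geq\log(np^3).
\end{equation}

The vertices $a,b,c$ are always distinct. Any other entry of $R$, conditioned on $v$ and on all the remaining entries, is uniform on a set of size at least $n^{2/3}$. Thus $R$ has a repeated entry with probability at most $9r^2n^{-2/3}$. If $R$ has no repeated entry, then it is a copy of $F$ in the link of $v$, and fewer than $t$ values of $v$ are possible. Hence
\[
\Ent(v\mid R)\leq\log t+9r^2n^{-2/3}\log n.
\]
Together with \eqref{eq:entropy}, this gives $np^3\leq 2t$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apex}(2)]
Fix $\varepsilon>0$, and suppose that $H$ is an $F(t)$-free $4$-graph with $n$ vertices and $\lceil\varepsilon n^{15/4}\rceil$ edges. View the link $H_v$ of each vertex $v$ as a $3$-graph on $V(H)$, and let $p_v=t_{K_3^{(3)}}(H_v)$. The average $p$ of the numbers $p_v$ satisfies $\varepsilon n^{-1/4}\leq p=o(1)$.

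An injective map $V(F)\to V(H)$ is a homomorphism into fewer than $t$ links, and at most $15n^5$ maps are not injective. Therefore $\sum_v t_F(H_v)\leq t+15$.

Now fix $L$ and take $\eta$ from Theorem~\ref{thm:triforce}. For large $n$, every $v$ with $p_v\geq p/2$ satisfies $t_F(H_v)\geq Lp^3p_v/8$. This is immediate if $p_v\leq\eta$. If $p_v>\eta$, it follows from $t_F(H_v)\geq p_v^4$ and $p=o(1)$. The values $p_v$ of these vertices sum to at least $pn/2$, so
\[
t+15\geq Lp^4n/16\geq L\varepsilon^4/16.
\]
This is a contradiction when $L$ is large.
\end{proof}

\section{Applying the main theorems}\label{sec:applying}

\begin{proof}[Proof of Theorem~\ref{thm:all-r}]
In a $J^{(r)}$-free $r$-graph, the link of every $(r-3)$-set is $J$-free. Theorem~\ref{thm:main} therefore gives
\[
\ex(n,J^{(r)})\leq n^{r-3}\,\ex(n,J)=o(n^{r-1/2}).
\]

For the lower bound, let $N=\lfloor n/r\rfloor$ and take $D,A\subseteq\Z_N$ from Theorem~\ref{thm:sets}. For $1\leq i<j\leq r$, let $A_{ij}$ be independent uniformly random translates of $A$. Let $H$ be the $r$-partite $r$-graph on $r$ copies of $\Z_N$ whose edges are the tuples $(x_1,\dots,x_r)$ with
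\[
x_1+\dots+x_r\in D\qquad\text{and}\qquad x_i-x_j\in A_{ij}\quad\text{for all } i<j.
\]
The expected number of edges is
\[
N^{r-1}|D|\,(|A|/N)^{\binom r2}\geq n^{r-1/2}e^{-O_r(\sqrt{\log n})}.
\]
The link of any $r-3$ vertices from distinct parts is a subgraph of a $3$-graph of the form in Lemma~\ref{lem:construction}, with a translate of $D$ as its Sidon set. All these links are $J$-free, so $H$ is $J^{(r)}$-free.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We have shown that hypergraphs without exponents exist in every uniformity $r\geq 3$. Our results do not settle the original conjecture of Erd\H{o}s and Simonovits for graphs. The construction in Lemma~\ref{lem:construction} relies on many different pairs having large common neighbourhoods. In a graph, the corresponding structure is a large complete bipartite subgraph, which contains every fixed bipartite graph. A counterexample for graphs would thus need another way to force a linear relation.

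We have not tried to minimise $J$. Let $J_1$ be the $3$-graph with five edges obtained by using only $e_0,P_1,e_1$ in Definition~\ref{def:J}, with $v\in e_1$. The proof of Lemma~\ref{lem:construction} also gives $\ex(n,J_1)\geq n^{5/2-o(1)}$. Our upper bound, however, uses the longer chain in Claim~\ref{clm:two} and Lemma~\ref{lem:structure}(2).

\begin{problem}
Is $\ex(n,J_1)=o(n^{5/2})$?
\end{problem}

Two questions about Lee's conjecture also remain. For $r=4$ and large $t$, we know only that $\ex(n,C_3^{(3)}(t))$ is $\Omega(n^{11/3})$ and $o(n^{15/4})$. For $r=3$, we have no counterexample. By \eqref{eq:CLYY}, one would have to come from a bipartite graph that is not Sidorenko, and such a graph has recently been announced~\cite{OpenAI}.

\begin{problem}
Does Conjecture~\ref{conj:Lee} hold for every bipartite graph $F$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Behrend}
F.~A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

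\bibitem{CLYY}
Q.~Chen, H.~Liu, Y.~Yang, and K.~Ye, \emph{Random algebraic constructions for extremal and Ramsey problems}, arXiv:2510.07997.

\bibitem{CLS}
D.~Conlon, J.~Lee, and A.~Sidorenko, \emph{Extremal numbers and Sidorenko's conjecture}, arXiv:2307.04588.

\bibitem{ET}
P.~Erd\H{o}s and P.~Tur\'an, \emph{On a problem of Sidon in additive number theory, and on some related problems}, J. London Math. Soc. \textbf{16} (1941), 212--215.

\bibitem{FSSSZ}
J.~Fox, A.~Sah, M.~Sawhney, D.~Stoner, and Y.~Zhao, \emph{Triforce and corners}, Math. Proc. Cambridge Philos. Soc. \textbf{169} (2020), 209--223.

\bibitem{FF}
P.~Frankl and Z.~F\"uredi, \emph{Exact solution of some Tur\'an-type problems}, J. Combin. Theory Ser. A \textbf{45} (1987), 226--262.

\bibitem{FG}
Z.~F\"uredi and D.~Gerbner, \emph{Hypergraphs without exponents}, J. Combin. Theory Ser. A \textbf{184} (2021), 105517.

\bibitem{FS}
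Z.~F\"uredi and M.~Simonovits, \emph{The history of degenerate (bipartite) extremal graph problems}, Erd\H{o}s Centennial, Bolyai Soc. Math. Stud. \textbf{25} (2013), 169--264.

\bibitem{Lee}
H.~Lee, \emph{On Sidorenko exponents of hypergraphs}, arXiv:2509.08680.

\bibitem{OpenAI}
OpenAI, \emph{A counterexample to Sidorenko's conjecture}, preprint, September 2026.

\bibitem{Ruzsa}
I.~Z. Ruzsa, \emph{Solving a linear equation in a set of integers I}, Acta Arith. \textbf{65} (1993), 259--282.

\bibitem{RS}
I.~Z. Ruzsa and E.~Szemer\'edi, \emph{Triple systems with no six points carrying three triangles}, Combinatorics (Keszthely, 1976), Colloq. Math. Soc. J\'anos Bolyai \textbf{18} (1978), 939--945.

\bibitem{ST}
B.~Sudakov and I.~Tomon, \emph{Tur\'an number of bipartite graphs with no $K_{t,t}$}, Proc. Amer. Math. Soc. \textbf{148} (2020), 2811--2818.

\bibitem{Szegedy}
B.~Szegedy, \emph{An information theoretic approach to Sidorenko's conjecture}, arXiv:1406.6738.

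\end{thebibliography}

\end{document}
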